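# A covariance-free log p / p law for random commutator matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazarika and Paul found the limiting spectral distribution of $n^{-1}(X_1X_2^*\mp X_2X_1^*)$ for independent $p\times n$ data matrices with equal, and later commuting, covariances. We show that under bounded fourth moments the spectral distribution is within Kolmogorov distance $O(\log p/p)$ of an explicit deterministic law. The bound is uniform over all sample sizes, covariances and cross-covariances, and as a uniform bound it is sharp. For moments of order between two and four we obtain the optimal power of $n$, and under Lindeberg's condition we obtain convergence. The underlying theorem also covers sample covariance matrices with an arbitrary population covariance.

## 1. Introduction

For $p\times n$ matrices $X_1,X_2$, put
$$H^-=-\tfrac{i}{n}(X_1X_2^*-X_2X_1^*),\qquad H^+=\tfrac1n(X_1X_2^*+X_2X_1^*).$$
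Both are Hermitian, and $iH^-$ is the commutator studied in [1]. Write $\mu_H$ for the empirical spectral distribution of $H$. The Kolmogorov distance is $\Delta(\mu,\nu)=\sup_x|\mu(-\infty,x]-\nu(-\infty,x]|$.

### 1.1 Known results

Let $X_a=\Sigma_a^{1/2}W_a$, where the entries of $W_1,W_2$ are independent with mean 0 and variance 1, and let $p/n\to c\in(0,\infty)$.

* Hazarika and Paul [1, Theorem 4.1] proved that $\mu_{H^-}$ converges weakly almost surely. They assume $\Sigma_1=\Sigma_2=\Sigma$, convergence of $\mu_\Sigma$, bounded $p^{-1}\operatorname{tr}\Sigma$, and bounded moments of order $4+\varepsilon$.
* The strongest result we know for this model is their sequel [2, Theorem 4.1]. It assumes commuting $\Sigma_1,\Sigma_2$ with a convergent joint spectral distribution, bounded $p^{-1}\operatorname{tr}\Sigma_a^2$, and bounded moments of order $2+\varepsilon$. Section 8 of [2] partly relaxes commutativity.

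Both papers also treat $H^+$. Neither theorem gives a rate.

Quantitative results exist for related models. The covariance mixture model of [3] is treated under six moments, norm bounds and non-degeneracy conditions. For sample covariance matrices with $\Sigma=I$ and stretched-exponential tails, Götze and Tikhomirov [4] proved $\Delta=O(n^{-1}\log^Cn)$; see also [5] for sharper estimates in the square case. For general $\Sigma$, the local laws [6, 7, 8] lose a factor $n^\varepsilon$ and require bounded $\|\Sigma\|$, regularity of the deterministic law, and moments of all orders. The local laws for polynomials in [9] require a bounded and stable solution of the Dyson equation.

### 1.2 Results

Let $\xi_1,\dots,\xi_n\in\mathbb C^d$ be independent random vectors such that, for some $\kappa\ge1$,
$$\mathbb E\,\xi_j\xi_j^*=I,\qquad \mathbb E|\xi_j^*B\xi_j-\operatorname{tr}B|^2\le\kappa\operatorname{tr}B^*B\quad\text{for all }B\in\mathbb C^{d\times d}.\tag{Q}$$
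Independent coordinates with mean 0, variance 1 and fourth moments at most $\beta$ satisfy (Q) with $\kappa=\beta+1$, as one sees by expanding the square.

Fix deterministic matrices $A_1,\dots,A_k\in\mathbb C^{p\times d}$, and deterministic Hermitian matrices $A_0\in\mathbb C^{p\times p}$ and $J_1,\dots,J_n\in\mathbb C^{k\times k}$. Set
$$Y_j=[A_1\xi_j,\dots,A_k\xi_j]\in\mathbb C^{p\times k},\qquad H=A_0+\sum_{j=1}^nY_jJ_jY_j^*.\tag{1}$$
Define
$$\Phi(B)=\mathbb E\,Y_j^*BY_j=(\operatorname{tr}A_a^*BA_b)_{a,b=1}^k,\qquad \Psi(u)=\mathbb E\,Y_juY_j^*=\sum_{a,b=1}^ku_{ab}A_aA_b^*,$$
and $\mathsf T_j(q)=(I+J_jq)^{-1}J_j$. Write $\Im B=(B-B^*)/2i$, and identify scalars with multiples of $I$. In Section 2 we show that for $\Im Z>0$ the equation
$$M=\Big(A_0-Z+\sum_{j=1}^n\Psi\big(\mathsf T_j(\Phi(M))\big)\Big)^{-1}\tag{2}$$
has a unique solution $M(Z)$ with $\Im M>0$. We also show that $p^{-1}\operatorname{tr}M(z)=\int(x-z)^{-1}\mu(dx)$ for a probability measure $\mu$.

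**Theorem 1.** *There is a constant $C_k$, depending only on $k$, such that under (Q),*
$$\mathbb P\big(p\,\Delta(\mu_H,\mu)>t\big)\le p\,e^{-t/C_k}\qquad\text{for all }t\ge C_k\,\kappa\log(2+p/\kappa).$$

There is no condition on $p,n,d$, or on the norms, ranks or eigenvectors of the deterministic matrices. The measure $\mu$ may have atoms, cusps or hard edges.

The case $k=1$ gives the rate $\log p/p$ for sample covariance matrices with any population covariance, under four moments. To our knowledge this case is also new. Integration by parts bounds the difference of the two Stieltjes transforms by $\pi\Delta/\Im z$, so Theorem 1 contains an averaged local law on the whole upper half-plane.

For commutators, let $W$ be a $2p\times n$ matrix with independent entries of mean 0 and variance 1. Put $X_a=B_aW$, with arbitrary deterministic $B_1,B_2\in\mathbb C^{p\times2p}$. This allows every joint covariance of the two samples. Then $H^\pm$ has the form (1) with $k=2$, $A_0=0$, $A_a=B_a/\sqrt n$ and
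$$J_j=\begin{pmatrix}0&1\\1&0\end{pmatrix}\text{ for }H^+,\qquad J_j=\begin{pmatrix}0&-i\\i&0\end{pmatrix}\text{ for }H^-.$$
Let $\mu_n$ be the corresponding measure $\mu$, and put $\Delta_n=\Delta(\mu_{H^\pm},\mu_n)$.

**Theorem 2.** *Let $p/n\to c\in(0,\infty)$, and let $B_1,B_2$ depend on $n$ arbitrarily. The following hold almost surely.*

1. *If the fourth moments of the entries are uniformly bounded, then $\Delta_n=O(n^{-1}\log n)$.*
2. *If their $r$-th moments are uniformly bounded, where $2<r<4$, then $\Delta_n=O(n^{1-r/2}(\log n)^{r/4})$.*
3. *If Lindeberg's condition holds, that is, $n^{-2}\sum_{i,j}\mathbb E[|W_{ij}|^2;|W_{ij}|>\varepsilon\sqrt n]\to0$ for every $\varepsilon>0$, then $\Delta_n\to0$.*

Random $B_a$ independent of $W$ are covered by conditioning. For independent samples $X_a=\Sigma_a^{1/2}W_a$, equation (2) becomes, for both signs,
$$M=\Big(\frac{h_2\Sigma_1+h_1\Sigma_2}{h_1h_2-1}-z\Big)^{-1},\qquad h_a=\frac1n\operatorname{tr}\Sigma_aM.\tag{3}$$

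**Corollary 3.** *Let $X_a=\Sigma_a^{1/2}W_a$ and $p/n\to c\in(0,\infty)$, and assume Lindeberg's condition. Suppose that $\mu_{\Sigma_1},\mu_{\Sigma_2}$ converge weakly to probability measures other than $\delta_0$, and that*
$$\psi_a(t,y)=\lim_n\tfrac1n\operatorname{tr}\Sigma_a(y+t_1\Sigma_1+t_2\Sigma_2)^{-1}$$
*exists for $a=1,2$ and all $t_1,t_2,y>0$. Then for each $y>0$ the system*
$$\gamma_a=\psi_a(t,y),\qquad t=\frac{(\gamma_2,\gamma_1)}{1+\gamma_1\gamma_2}\tag{4}$$
*has a unique solution $\gamma\in(0,\infty)^2$. Almost surely, $\mu_{H^\pm}$ converges weakly to the symmetric probability measure $\mu_\infty$ determined by*
$$\int\frac{x^2}{x^2+y^2}\,\mu_\infty(dx)=\frac2c\,\frac{\gamma_1\gamma_2}{1+\gamma_1\gamma_2}.$$

The limits $\psi_a$ exist for commuting pairs with a convergent joint spectral distribution. Corollary 3 therefore gives the limit laws of [1, 2] with no trace condition and under Lindeberg's condition alone. The limits also exist for non-commuting pairs of bounded norm whose mixed moments converge.

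**Proposition 4 (sharpness).** *Let $\Sigma_1=\Sigma_2=I$.*

1. *For complex Gaussian entries, there is a sequence $n=n(p)$ with $\mathbb P(p\Delta_n>\frac14\log p)\to1$.*
2. *For $2<r<4$ and $p=n$, there are arrays with uniformly bounded $r$-th moments for which $\mathbb P(\Delta_n>\frac13n^{1-r/2})\to1$.*

Part 1 uses $n\gg p$. For $p\asymp n$ we claim optimality of Theorem 2(1) only up to the logarithm, from the bound $\Delta_n\ge1/(2p)$ for atomless $\mu_n$.

### 1.3 Method

By Sylvester's law of inertia, the eigenvalues below $x$ can be counted using $H-x-iD$ for any matrix $D>0$. We choose $D$ by a variational problem. We then replace the deterministic terms of (2) by the random terms of (1), one at a time. For our choice of $D$, the linearized error evolves by near-contractions in trace norm, which replaces the usual stability analysis. Each replacement changes the tracked quantities by a bounded random amount, so a variance assumption yields exponential tails.

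The interpolation is a discrete version of the method of characteristics [10, 11], and is related to the moving-barrier argument of [12]. Lemma 5 follows the approach of [13]. The functional $F$ below is of the type used in [14], and the minimization in Lemma 7 resembles operator scaling [15].

## 2. The deterministic equation

We write $\|\cdot\|,\|\cdot\|_1,\|\cdot\|_2$ for the operator, trace and Frobenius norms, and $\mathbb H=\{B\in\mathbb C^{p\times p}:\Im B>0\}$. The maps $\Phi,\Psi$ preserve adjoints and positivity, and $\operatorname{tr}\Psi(u)B=\operatorname{tr}u\Phi(B)$. If $-\Im G^{-1}=D>0$, then
$$\Im G=G^*DG=GDG^*,\qquad\|D^{1/2}GD^{1/2}\|\le1.\tag{5}$$

For $B$ with no eigenvalue in $(-\infty,0]$, let $\Lambda(B)$ be the sum of the principal logarithms of its eigenvalues. This is a holomorphic logarithm of $\det B$.

Let $\mathcal C$ be the convex cone of $k\times k$ matrices $q$ with $\Im q\ge0$ and $\ker\Im q\subset\ker q$. For $G\in\mathbb H$ it contains every $Y^*GY$, and hence $\Phi(G)$, which is a finite sum of such matrices.

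If $q\in\mathcal C$ and $J=J^*$, then $Jq$ has no nonzero real eigenvalue. Indeed, $Jqv=\lambda v$ with real $\lambda\ne0$ gives $(qv)^*J(qv)=\lambda v^*q^*v$. Hence $v^*(\Im q)v=0$, so $qv=0$ and $v=0$.

Thus $\Lambda(I+Jq)$ and $\mathsf T(q)=(I+Jq)^{-1}J$ are defined on $\mathcal C$. With $T=\mathsf T(q)$, direct computation gives
$$I+Jq'=(I+Jq)\big(I+T(q'-q)\big),\qquad\mathsf T(q')=\big(I+T(q'-q)\big)^{-1}T,\tag{6}$$
$$-\Im T=T^*(\Im q)T=T(\Im q)T^*.\tag{7}$$

**Lemma 5.** *For $Z\in\mathbb H$, equation (2) has a unique solution $M(Z)\in\mathbb H$. It is holomorphic in $Z$ and continuous in $A_0,\dots,A_k$. For each $y>0$, the matrices $\mathsf T_j(\Phi(M(Z)))$ are bounded on $\{\Im Z\ge y\}$.*

*Proof.* Let $f(M)$ be the right side of (2), and let $\Im Z\ge y$. By (5) and (7), $f$ maps $\mathbb H$ into itself, and each $N\in f(\mathbb H)$ satisfies $\|N\|\le1/y$ and $yN^*N\le\Im N$. For $q=\Phi(N)$, Cauchy–Schwarz gives
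$$q^*q\le\|\Phi(I)\|\,\Phi(N^*N)\le\beta\,\Im q,\qquad\beta=\|\Phi(I)\|/y.$$
The matrix $T=\mathsf T_j(q)$ satisfies $T=J_j-J_jqT$, and $\|qT\|^2\le\beta\|T\|$ by (7). Hence $\|T\|\le2\|J_j\|+\beta\|J_j\|^2$. It follows that $f\circ f$ maps $\mathbb H$ into a compact subset of the bounded domain $\{M\in\mathbb H:\|M\|<2/y\}$.

By the Earle–Hamilton theorem [16], a holomorphic map of a bounded domain into a compact subset of itself has a unique fixed point, to which all its iterates converge. So $f\circ f$ has a unique fixed point $M$. Since $f(M)$ is also a fixed point, $f(M)=M$.

The iterates are holomorphic and locally bounded in $Z$, so their limit is holomorphic. The compact set can be chosen locally uniformly in the data, so uniqueness gives continuity. ∎

For $x\in\mathbb R$ and $D>0$, the function $\zeta\mapsto\operatorname{tr}DM(x+\zeta D)$ maps the upper half-plane into itself. By Lemma 5, $M(x+itD)^{-1}=-itD+O(1)$ as $t\to\infty$. The function is therefore the Stieltjes transform of a measure $\nu_{x,D}$ of mass $p$. We set $\mu=\nu_{0,I}/p$.

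With $M=M(Z)$, $h=\Phi(M)$ and $T_j=\mathsf T_j(h)$, define
$$F(Z)=\Lambda(M^{-1})+\sum_j\big[\Lambda(I+J_jh)-\operatorname{tr}T_jh\big].$$
On differentiating, the terms in $dT_j$ and $dh$ cancel, leaving
$$dF=-\operatorname{tr}(M\,dZ).\tag{8}$$
As $t\to\infty$, Lemma 5 gives
$$F(x+itD)=p\log t+\log\det D-i\pi p/2+o(1).\tag{9}$$
Comparing derivatives in $t$ and limits at infinity, we obtain
$$\Im F(x+itD)=\int\arg(\lambda-it)\,\nu_{x,D}(d\lambda).\tag{10}$$

**Lemma 6.** *Suppose that $x$ is not an atom of $\mu$. Let $D>0$, $Z=x+iD$, $G=(H-Z)^{-1}$ and $M=M(Z)$. Then*
$$p\,\big|(\mu_H-\mu)(-\infty,x]\big|\le\big|\Im(\Lambda(H-Z)-F(Z))\big|+2|\operatorname{tr}D(G-M)|+2\,\Im\operatorname{tr}DM.$$

*Proof.* We first prove a law of inertia for $\mu$. Put $U=-\Im F/\pi$. By (8) and (10), $U(x+itD)$ lies in $[0,p]$, and its $x$-derivative is $\pi^{-1}\Im\operatorname{tr}M>0$. Hence
$$n_D(x):=\lim_{t\downarrow0}U(x+itD)=\nu_{x,D}(-\infty,0)+\tfrac12\nu_{x,D}\{0\}$$
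is nondecreasing in $x$.

For $0\le s\le1$ let $D_s=(1-s)I+sD$, and choose $\gamma>0$ with $D_s\ge\gamma$. At the point $x+itD_s$, (8) and (5) give
$$|\partial_sU|\le t\|D-I\|_2\|M\|_2,\qquad\gamma t\|M\|_2^2\le\pi\,\partial_xU.$$
Consequently,
$$\int_{\mathbb R}|U(x+itD)-U(x+it)|^2dx\le\pi\gamma^{-1}\|D-I\|_2^2\,p\,t.$$
By Fatou's lemma, $n_D=n_I$ almost everywhere. By monotonicity, equality holds at every continuity point of $n_I$. So $n_D(x)=p\mu(-\infty,x]$ at our point $x$.

Let $\chi$ equal 1 on $(-\infty,0)$, equal 0 on $(0,\infty)$, and take any value in $[0,1]$ at 0. Then
$$\Big|\chi(\lambda)+\frac1\pi\arg(\lambda-i)+\frac1\pi\Re\frac1{\lambda-i}\Big|\le\Im\frac1{\lambda-i}.$$
This is clear at $\lambda=0$. For $|\lambda|=\cot\theta$ with $0<\theta<\pi/2$, it is the inequality $\theta-\sin\theta\cos\theta=\int_0^\theta2\sin^2s\,ds\le\pi\sin^2\theta$.

Integrating against $\nu_{x,D}$ gives
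$$\big|p\mu(-\infty,x]+\pi^{-1}\Im F(Z)+\pi^{-1}\Re\operatorname{tr}DM\big|\le\Im\operatorname{tr}DM.$$
Summing instead over the eigenvalues of $D^{-1/2}(H-x)D^{-1/2}$, and using Sylvester's law, gives the same inequality with $\mu_H,\Lambda(H-Z),G$ in place of $\mu,F(Z),M$. Here we use that $\Im\Lambda(D^{-s}(H-Z)D^{-s})$ is constant in $s$, being continuous and constant modulo $2\pi$. The two inequalities give the lemma. ∎

**Lemma 7 (choice of $D$).** *Suppose that, for some $\varepsilon>0$,*
$$\Psi(\eta)\ge\varepsilon(\operatorname{tr}\eta)I\quad\text{for all }\eta\ge0.\tag{11}$$
*Let $0<K<p/k$. For almost every $x$ there is a $k\times k$ matrix $\eta>0$ with*
$$\Im\Phi\big(M(x+i\Psi(\eta))\big)=K\eta^{-1}.$$

*Proof.* By (8), the differential of $D\mapsto\Re F(x+iD)$ is $\operatorname{tr}(\Im M\,dD)$, so this function is increasing in $D$. For almost every $x$, the Poisson integral $\Im\operatorname{tr}M(x+iy)$ stays bounded as $y\downarrow0$. For such $x$, this and (9) give $\Re F(x+iy)\ge p\log(1+y)-C_x$ for all $y>0$. Hence
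$$V(\eta):=\Re F(x+i\Psi(\eta))-K\log\det\eta\ \ge\ p\log(1+\varepsilon\operatorname{tr}\eta)-K\log\det\eta-C_x.$$
Since $p>kK$, the right side tends to $+\infty$ as $\eta$ leaves compact subsets of the positive definite cone. So $V$ has a minimizer, and $dV=0$ there is the asserted equation. ∎

No estimate below depends on the $\varepsilon$ in (11), and we remove that assumption in Section 4.

## 3. The main estimate

In this section, $C$ and the constants in $O(\cdot)$ depend only on $k$. Put $L=\log(2+p/\kappa)$.

**Proposition 8.** *Let $K\ge C\kappa L$ with $C$ sufficiently large. Suppose that $D=K\Psi(I)>0$, $Z=x+iD$, $M=M(Z)$, and that $h=\Phi(M)$ satisfies $\Im h=I$. Put $G=(H-Z)^{-1}$. Then, with probability at least $1-3e^{-K/C}$,*
$$|\operatorname{tr}D(G-M)|\le K,\qquad|\Im(\Lambda(H-Z)-F(Z))|\le K.$$

### 3.1 The interpolation

Put $T_j=\mathsf T_j(h)$. By (7),
$$\tau_j:=-\Im T_j=T_j^*T_j=T_jT_j^*,$$
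and in particular $\|T_j\|\le1$. Define
$$\eta_j=KI+\sum_{l>j}\tau_l,\qquad\omega_j=\eta_j^{1/2},\qquad a_j=\operatorname{tr}\eta_j^{-1}\tau_j,\qquad b_j=\operatorname{tr}\eta_j^{-2}\tau_j.$$
The definitions and Cauchy–Schwarz give
$$\|T_j\omega_j^{-1}\|_2^2=\|\omega_j^{-1}T_j\|_2^2=a_j,\qquad\|\omega_j^{-1}T_j\omega_j^{-1}\|_2^2\le b_j,\qquad a_j^2\le kb_j.\tag{12}$$

Since $-\Im M^{-1}=\Psi(\eta_0)$, (5) gives $\operatorname{tr}\eta_0=\Im\operatorname{tr}\Psi(\eta_0)M\le p$. Also $\eta_{j-1}=\omega_j(I+S_j)\omega_j$, where $0\le S_j=\omega_j^{-1}\tau_j\omega_j^{-1}\le I$. On $[0,1]$, both $\log(1+s)$ and $1-(1+s)^{-1}$ are at least $s/2$. Therefore
$$a_j\le2(\log\det\eta_{j-1}-\log\det\eta_j),\qquad b_j\le2(\operatorname{tr}\eta_j^{-1}-\operatorname{tr}\eta_{j-1}^{-1}).$$
Summing, and using $K\ge\kappa$,
$$\sum_ja_j\le2kL,\qquad\sum_jb_j\le2k/K.\tag{13}$$

For $0\le j\le n$ set
$$G_j=\Big(A_0-Z+\sum_{l\le j}Y_lJ_lY_l^*+\sum_{l>j}\Psi(T_l)\Big)^{-1},\qquad w_j=\omega_j(\Phi(G_j)-h)\omega_j,$$
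$$\ell_j=\Im\Big(\Lambda(G_j^{-1})+\sum_{l>j}\big[\Lambda(I+J_lh)-\operatorname{tr}T_lh\big]-F(Z)\Big).$$
Then $G_0=M$, $G_n=G$ and $-\Im G_j^{-1}=\Psi(\eta_j)$. We have $w_0=0$ and $\ell_0=0$. The two quantities in Proposition 8 are $|\operatorname{tr}w_n|$ and $|\ell_n|$.

At step $j$, *predictable* means a function of $\xi_1,\dots,\xi_{j-1}$. We write $\mathbb E_{j-1}$ for conditional expectation given these vectors.

### 3.2 One step

**Lemma 9.** *There is $C_0=C_0(k)\ge1$ such that the following holds when $C_0\le\rho\le K/4$. On the event $\|w_{j-1}\|_1\le\rho$,*
$$w_j=\mathcal L_jw_{j-1}+e_j+m_j,\qquad\ell_j=\ell_{j-1}+e_j'+m_j',$$
*where:*

* *$\mathcal L_j$ is a predictable linear map with $\|\mathcal L_j\|_{1\to1}\le1+2\rho b_j$ and $\|\mathcal L_j\|_{2\to2}\le1+Ca_j$;*
* *$e_j,e_j'$ are predictable and of size $O(\kappa a_j+\rho^2b_j)$;*
* *$m_j,m_j'$ are bounded by $C$, with conditional mean zero and conditional second moment $O(\kappa a_j)$.*

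*Proof.* We drop the index $j$ from $Y,J,T,\eta,\omega,a,b$, and write $\omega_-=\omega_{j-1}$.

Let $\mathbf A=[A_1,\dots,A_k]$. For $B\in\mathbb C^{p\times p}$ put $\hat B=\mathbf A^*B\mathbf A$, an operator on $\mathbb C^k\otimes\mathbb C^d$. A $k\times k$ matrix $u$ multiplies such an operator as $u\otimes I_d$. Let $\operatorname{Tr}_d$ be the partial trace over $\mathbb C^d$, which does not increase $\|\cdot\|_1$. Then $\Phi(B)=\operatorname{Tr}_d\hat B$, and $\mathbf A^*B\Psi(u)B'\mathbf A=\hat Bu\hat B'$. Applying (Q) to each block gives, for predictable $u$ and $B$,
$$\mathbb E_{j-1}\|u(Y^*BY-\Phi(B))\|_2^2\le\kappa\|u\hat B\|_2^2.\tag{14}$$

**Step 1: resolvent bounds.** For $0\le s\le1$ put
$$R_s=\big(G_{j-1}^{-1}-(1-s)\Psi(T)\big)^{-1},\qquad R=R_0.$$
These matrices are predictable, and $G_j^{-1}=R^{-1}+YJY^*$. Since $-\Im R_s^{-1}\ge\Psi(\eta)$, (5) gives
$$\hat R_s^*\eta\hat R_s\le\Im\hat R_s,\qquad\hat R_s\eta\hat R_s^*\le\Im\hat R_s.\tag{15}$$
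The same holds for $G_j$.

Put $\sigma_s=\Im\operatorname{tr}\Phi(R_s)$. By (15), both $\|\omega\hat R_s\|_2^2$ and $\|\hat R_s\omega\|_2^2$ are at most $\sigma_s$. The resolvent identity $\hat R_s-\hat R_1=(1-s)\hat R_sT\hat R_1$ then yields
$$\|\omega(\Phi(R_s)-\Phi(R_1))\omega\|_1\le\sqrt{\sigma_s\sigma_1}.\tag{16}$$
Hence $\sigma_s\le\sigma_1+\sqrt{\sigma_s\sigma_1}/K$, so $\sigma_s\le3\sigma_1$. Moreover $\sigma_1\le k+\rho/K$. Since $N^*N\le\Im N$ implies $\|N\|\le1$, we conclude that
$$\|\omega\hat R_s\omega\|\le1,\qquad\|\omega\hat G_j\omega\|\le1,\qquad\|\omega\hat R_s\|_2+\|\hat R_s\omega\|_2\le C.\tag{17}$$
In particular, the linear map
$$\mathcal B(u)=\operatorname{Tr}_d(\omega\hat Ru\hat R\omega)$$
satisfies $\|\mathcal B(u)\|_1\le C\|u\|$.

Put $g=\Phi(R)$ and $\Gamma=\omega\omega_-^{-1}$, so that $\|\Gamma\|\le1$. By (16), for $C_0$ large enough,
$$v:=\omega(g-h)\omega=\Gamma w_{j-1}\Gamma^*+O(1),\qquad\|v\|_1\le2\rho\le K/2.\tag{18}$$

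**Step 2: replacing $h$ by $g$.** Let $\tilde T=\omega^{-1}T\omega^{-1}$. Then $\|\tilde T\|\le\min(1/K,\sqrt b)$, so $\|\tilde Tv\|\le1/2$. By (6),
$$T':=\mathsf T_j(g)=T-T\omega^{-1}v(I+\tilde Tv)^{-1}\omega^{-1}T.$$
Thus $T'$ is $T$ multiplied on the left by a matrix of norm at most 2, and
$$\|T'\|\le2,\qquad\|T'\omega^{-1}\|\le2\sqrt a.\tag{19}$$
Replacing $(I+\tilde Tv)^{-1}$ by $I$ costs $O(a\sqrt b\,\rho^2)=O(b\rho^2)$, by (12). Using (18), we get
$$T-T'=T\omega_-^{-1}w_{j-1}\omega_-^{-1}T+O(a+b\rho^2).\tag{20}$$

**Step 3: adding the random term.** We use the following elementary fact.

> $(*)$ Let $f,l$ and $\delta\ge0$ be random variables with $|f|\le C$, $\mathbb El=0$ and $|l|\le C\delta$. If $|f-l|\le C\delta^2$ on $\{\delta\le1/2\}$, then $|\mathbb Ef|+\mathbb E|f|^2=O(\mathbb E\delta^2)$.

Indeed, the bounds $f-l=O(\delta^2)$ and $f=O(\delta)$ then hold everywhere.

Put $q=Y^*RY$ and $P=T'(q-g)$. Woodbury's identity and (6) give
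$$G_j=R-RY(I+P)^{-1}T'Y^*R.$$
Fix a $k\times k$ matrix unit $u$. Put $B=R\Psi(\omega u\omega)R$ and $P'=T'(Y^*BY-\Phi(B))$. Then
$$f_u:=\operatorname{tr}\big(u\,\omega(g-\Phi(G_j))\omega\big)=\operatorname{tr}\big((I+P)^{-1}(T'\Phi(B)+P')\big).$$
The matrix $\omega(\hat R-\hat G_j)\omega$ has rank at most $k$ and norm at most 2. So $|f_u|\le2k$ for every value of $\xi_j$.

Since $\hat B=\hat R\omega u\omega\hat R$, (17) and (19) give
$$\|\Phi(B)\|_1\le C,\qquad\|T'\hat R\|_2+\|T'\hat B\|_2\le C\sqrt a.$$
Both $P$ and $P'$ are conditionally centered, and by (14) their conditional second moments are $O(\kappa a)$. Also $\operatorname{tr}T'\Phi(B)=\operatorname{tr}u\mathcal B(T')$. Apply $(*)$ conditionally with
$$f=f_u-\operatorname{tr}u\mathcal B(T'),\qquad l=\operatorname{tr}(P'-PT'\Phi(B)),\qquad\delta=\|P\|+\|P'\|.$$
Doing this for every $u$ gives
$$\omega(\Phi(G_j)-g)\omega=-\mathcal B(T')+O(\kappa a)+m_j,\tag{21}$$
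where the error is predictable and $m_j$ has the stated properties.

**Step 4: the recursion for $w_j$.** We have $\hat R_1=\hat R-\hat RT\hat R+\hat RT\hat R_1T\hat R$. By (12) and (17), $\|T\hat R_1T\|\le a$. Hence
$$\omega(\Phi(G_{j-1})-g)\omega=-\mathcal B(T)+O(a).$$
Subtract this from (21) and use (20). This gives the recursion for $w_j$, with
$$\mathcal L_jw=\Gamma w\Gamma^*+\mathcal B(T\omega_-^{-1}w\omega_-^{-1}T).$$
As $\omega_-^{-1}=\omega^{-1}\Gamma=\Gamma^*\omega^{-1}$, (12) gives $\|\mathcal L_j\|_{2\to2}\le1+Ca$.

For the trace norm, write $\hat R=\sum_{\alpha,\beta}N_{\alpha\beta}\otimes e_{\alpha\beta}$, where $e_{\alpha\beta}$ are the $d\times d$ matrix units. Then $\mathcal L_jw=\sum_iV_iwV_i'^*$, where the pairs $(V_i,V_i')$ are
$$(\Gamma,\Gamma)\quad\text{and}\quad\big(\omega N_{\alpha\beta}T\omega_-^{-1},\ \omega N_{\beta\alpha}^*T^*\omega_-^{-1}\big).$$
Take partial traces in (15). Both $\sum N_{\alpha\beta}^*\eta N_{\alpha\beta}$ and $\sum N_{\alpha\beta}\eta N_{\alpha\beta}^*$ are at most $\Im g$, and $\Im g\le I+2\rho\eta^{-1}$ by (18). Since $\eta+T^*T=\omega_-^2$,
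$$\sum_iV_i^*V_i\le\omega_-^{-1}\big(\eta+T^*T+2\rho\,T^*\eta^{-1}T\big)\omega_-^{-1}=I+2\rho\,\Gamma^*\tilde T^*\tilde T\Gamma\le1+2\rho b.$$
Because $TT^*=T^*T$, the same bound holds for $\sum_iV_i'^*V_i'$. For unit vectors $y,y'$, Cauchy–Schwarz now gives
$$\|\mathcal L_j(yy'^*)\|_1\le\sum_i\|V_iy\|\,\|V_i'y'\|\le1+2\rho b.$$
The singular value decomposition gives $\|\mathcal L_j\|_{1\to1}\le1+2\rho b$.

**Step 5: the recursion for $\ell_j$.** First,
$$\Lambda(G_j^{-1})-\Lambda(R^{-1})=\Lambda(I+Jq).$$
To check the branch, replace $J$ by $sJ$ with $0\le s\le1$. Both sides are then continuous logarithms of $\det(I+sJq)$ that vanish at $s=0$.

Next, $\|T\hat R_s\|_2\le C\sqrt a$ by (12) and (17), so
$$\Lambda(G_{j-1}^{-1})-\Lambda(R^{-1})=\int_0^1\operatorname{tr}T\hat R_s\,ds=\operatorname{tr}Tg-\int_0^1s\operatorname{tr}(T\hat RT\hat R_s)\,ds=\operatorname{tr}Tg+O(a).$$
By (6) and continuity along the segment from $h$ to $g$ in $\mathcal C$,
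$$\Lambda(I+Jg)-\Lambda(I+Jh)=\Lambda(I+\tilde Tv)=\operatorname{tr}T(g-h)+O(b\rho^2).$$
When these three identities are combined, the linear terms cancel:
$$\ell_j-\ell_{j-1}=f+O(a+b\rho^2),\qquad f=\Im\big(\Lambda(I+Jq)-\Lambda(I+Jg)\big).$$
The error is predictable, and $|f|\le2\pi k$ always. If $\|P\|\le1/2$, continuity along the segment from $g$ to $q$ gives
$$f=\Im\Lambda(I+P)=\Im\operatorname{tr}P+O(\|P\|^2).$$
An application of $(*)$ finishes the proof. ∎

### 3.3 Proof of Proposition 8

We smooth the trace norm by setting
$$\phi(w)=\min_u\big(\|u\|_1+\tfrac12\|w-u\|_2^2\big).$$
The minimizer $u$ is obtained by replacing each singular value $s$ of $w$ by $(s-1)_+$. Hence $\|w-u\|\le1$, $\|u\|_1\le\|w\|_1$ and $\phi(w)\ge\|w\|_1-k$. From the definition, $\phi$ is 1-Lipschitz for $\|\cdot\|_1$, and
$$\phi(w+m)\le\phi(w)+\Re\operatorname{tr}(w-u)^*m+\tfrac12\|m\|_2^2.\tag{22}$$

Suppose $\|w_{j-1}\|_1\le\rho$, and let $u$ be the minimizer for $w_{j-1}$. Using $\mathcal L_ju$ as a candidate, together with $a_j\le k$, we get
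$$\phi(\mathcal L_jw_{j-1})\le\phi(w_{j-1})+2\rho^2b_j+Ca_j.$$
Now apply the Lipschitz bound to $e_j$, and (22) at the predictable point $\mathcal L_jw_{j-1}+e_j$. This gives
$$\mathbb E_{j-1}\phi(w_j)\le\phi(w_{j-1})+C(\kappa a_j+\rho^2b_j).$$
By the Lipschitz bound again, $\phi(w_j)-\mathbb E_{j-1}\phi(w_j)$ is bounded by $C$ and has conditional variance $O(\kappa a_j)$.

Take $\rho=\alpha K$ with $\alpha\le1/4$. Let $\theta$ be the first $j$ with $\|w_j\|_1>\rho$, and put $\theta=n$ if there is none. By (13), the upward drift of $\phi(w_j)$ and the absolute drift of $\ell_j$ up to time $\theta$ total at most
$$C(\kappa L+\alpha\rho).$$
Choose $\alpha=\alpha(k)$ small, and then choose the constant in $K\ge C\kappa L$ large. We can thereby ensure that this total is at most $\rho/4$, that $\rho\ge\max(C_0,4k)$, and that the conditional variances of each martingale part sum to at most $\rho$.

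Freedman's inequality [17] concerns a martingale started at 0, with increments bounded by $B$ and conditional variances summing to at most $V$. It states that the martingale exceeds $s$ with probability at most $\exp(-s^2/(2V+2Bs))$. Apply it with $s=\rho/4$ to the stopped martingale parts of $\phi(w_j)$, $\ell_j$ and $-\ell_j$. Outside an event of probability $3e^{-K/C}$,
$$\|w_\theta\|_1\le\phi(w_\theta)+k\le3\rho/4,\qquad|\ell_\theta|\le\rho/2.$$
The first bound forces $\theta=n$, and the proposition follows. ∎

## 4. Proof of Theorem 1

Put $K=t/(2k+4)$. We may assume $kK<p$, since otherwise $t>p$ and there is nothing to prove.

First assume (11). For almost every $x$, Lemma 7 supplies a matrix $\eta$. With $S=(\eta/K)^{1/2}$, replace $Y_j$ by $Y_jS$ and $J_j$ by $S^{-1}J_jS^{-1}$. This preserves the form (1), the vectors $\xi_j$, and $H$, $M$ and $F$. In the new coordinates, the old matrix $\Psi(\eta)$ equals $K\Psi(I)$, and $\Im h=I$.

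Proposition 8 therefore applies, and $\Im\operatorname{tr}DM=kK$. By Lemma 6, for almost every $x$,
$$\mathbb P\Big(p\,\big|(\mu_H-\mu)(-\infty,x]\big|>(2k+3)K\Big)\le3e^{-K/C}.$$
By one-sided limits and Fatou's lemma, this holds for every $x$, both for $(-\infty,x]$ and for $(-\infty,x)$. Apply both versions at the quantiles of $\mu$ of orders $1/p,\dots,(p-1)/p$. Monotonicity of distribution functions gives
$$p\Delta(\mu_H,\mu)\le(2k+3)K+1\le t$$
outside an event of probability $6pe^{-K/C}$. For $C_k$ large, this proves the theorem under (11).

In general, replace $Y_j$ by $Y_j+\sqrt\varepsilon\,\Xi_j$, where the $\Xi_j$ are independent $p\times k$ standard complex Gaussian matrices. Appending the entries of $\Xi_j$ to $\xi_j$ puts the new matrix $H_\varepsilon$ in the form (1). Splitting $B$ into four blocks shows that (Q) holds with $\kappa+3\le4\kappa$. The new map $\Psi$ is $\Psi(\eta)+\varepsilon(\operatorname{tr}\eta)I$, so (11) holds.

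As $\varepsilon\to0$, we have $H_\varepsilon\to H$, and the deterministic measures converge weakly to $\mu$ by Lemma 5. The distance $\Delta$ is jointly lower semicontinuous under weak convergence. Since the constants do not depend on $\varepsilon$, Fatou's lemma completes the proof. ∎

## 5. Commutators

### Proof of Theorem 2

Part 1 follows from Theorem 1, with $t$ a large multiple of $\log p$, and the Borel–Cantelli lemma.

For the other parts we need a truncation that preserves means and variances exactly. Fix $u\ge1$ and an entry $\zeta$ of $W$, and put $s=\mathbb E[|\zeta|^2;|\zeta|>u]$. If $s=0$, keep the entry. Otherwise let $\Omega$ be the union of $\{|\zeta|>u\}$ and an independent event of probability $s/u^2$. Then
$$s/u^2\le\mathbb P(\Omega)\le2s/u^2,\qquad\mathbb E[|\zeta|^2;\Omega]\le2s.$$
On $\Omega$, replace $\zeta$ by an independent complex Gaussian variable, circular about its mean, with the mean and variance of $\zeta$ given $\Omega$. The resulting entry $\zeta'$ has mean 0 and variance 1, and
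$$\mathbb E[|\zeta'|^4;\Omega]\le2\,\mathbb E[|\zeta|^2;\Omega]^2/\mathbb P(\Omega)\le8su^2.$$
Hence
$$\mathbb E|\zeta'|^4\le8\,\mathbb E\big[|\zeta|^2\min(|\zeta|,u)^2\big],\qquad\mathbb P(\zeta'\ne\zeta)\le2s/u^2.\tag{23}$$

Do this independently for all entries, and let $N$ be the number of entries changed. The measure $\mu_n$ is unchanged. The matrix $H^\pm$ changes by rank at most $4N$, so by interlacing $\Delta_n$ changes by at most $4N/p$. By Chernoff's bound and Borel–Cantelli, $N=O(\mathbb EN+\log n)$ almost surely.

In part 2, (23) gives $\kappa=O(u^{4-r})$ and $\mathbb EN=O(n^2u^{-r})$. Theorem 1 then yields, almost surely,
$$n\Delta_n=O(u^{4-r}\log n+n^2u^{-r}).$$
Take $u^4=n^2/\log n$.

In part 3, take $u=\varepsilon\sqrt n$. Then $\mathbb EN=o(n)$, and we may use $\kappa=9\varepsilon^2n$. Theorem 1 gives $\limsup\Delta_n\le C(c)\,\varepsilon^2\log(2+\varepsilon^{-2})$ almost surely. Let $\varepsilon\to0$ along a sequence. ∎

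### Proof of Corollary 3

By Theorem 2, it suffices to find the limit of $\mu_n$. Uniqueness in (3) gives $M(-\bar z)=-M(z)^*$. So $\mu_n$ is symmetric, and $h_a(iy)=i\gamma_a$ with $\gamma_a>0$ for large $n$.

Let $\psi_{a,n}$ be the expression whose limit defines $\psi_a$. At $z=iy$, equation (3) is (4) with $\psi_{a,n}$ in place of $\psi_a$. Put $u=\gamma_1\gamma_2/(1+\gamma_1\gamma_2)$. Then
$$u=t_1\gamma_1=t_2\gamma_2,\qquad t_1t_2=u(1-u),\qquad\int\frac{x^2}{x^2+y^2}\,d\mu_n=\frac{2n}p\,u.\tag{24}$$

The functions $\psi_{a,n}$ are nonincreasing in each variable and homogeneous of degree $-1$ in $(t,y)$. Their convergence is therefore locally uniform. Monotonicity also gives, for all $t$,
$$t_a\psi_{a,n}\le\frac pn\int\frac{t_a\lambda}{y+t_a\lambda}\,\mu_{\Sigma_a}(d\lambda)\le t_1\psi_{1,n}+t_2\psi_{2,n}.\tag{25}$$
At the solution, the outer terms are $u$ and $2u$.

*Compactness.* By (25), if one of $u,t_1,t_2$ tends to 0 along a subsequence, then all three do. In that case $\gamma_1+\gamma_2=(t_1+t_2)/(1-u)\to0$. But eventually $\gamma_1+\gamma_2\ge\sum_a\psi_{a,n}((1,1),y)$, which is bounded below by (25), a contradiction.

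So $u,t_1,t_2$ are bounded below. Since $t_1t_2\le1/4$, the pair $\gamma$ stays in a compact subset of $(0,\infty)^2$. Every limit point solves (4).

*Uniqueness.* Suppose that $\gamma\ne\gamma'$ both solve (4). Let $r>1$ be the largest of the ratios $\gamma_a/\gamma_a'$ and $\gamma_a'/\gamma_a$. Since $1/t_1=\gamma_1+1/\gamma_2$, and symmetrically for $t_2$, we have $t\ge t'/r$. Thus
$$\gamma_a\le\psi_a(t'/r,y)=r\psi_a(t',ry)<r\psi_a(t',y)=r\gamma_a'.$$
The strict inequality holds because $\psi_a(t',\cdot)$ is convex, is positive at $y$, and tends to 0 at infinity by (25). Likewise $\gamma_a'<r\gamma_a$. This contradicts the choice of $r$.

*Convergence.* One of $t_1,t_2$ is at most $1/2$. So (25) shows that $u\to0$ as $y\to\infty$, uniformly in $n$. By (24), the measures $\mu_n$ are tight, and their Stieltjes transforms converge on the imaginary axis. This proves weak convergence to the stated limit. ∎

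In the commuting case, the equations of [1, 2] follow on the whole half-plane. By Vitali's theorem after a Cayley transform, $h_a(z)$ converges for every $z$ with $\Im z>0$, to a limit with positive imaginary part. The coefficients $(h_1-1/h_2)^{-1}$ and $(h_2-1/h_1)^{-1}$ in (3) then have limits with negative imaginary part. Written as integrals against the joint spectral distribution, the traces in (3) have bounded, uniformly convergent integrands, so they pass to the limit.

## 6. Proof of Proposition 4

**Part 1.** Fix $p$ and let $n\to\infty$. By the central limit theorem, $\sqrt{n/(2p)}\,H^\pm$ converges in law to a GUE matrix with entry variance $1/p$. By (3), the Stieltjes transform $s$ of the correspondingly rescaled $\mu_n$ satisfies
$$\frac1s=-z-\frac{s}{1-ps^2/(2n)}.$$
So the rescaled measure converges to the semicircle law $\mu_{\rm sc}$.

The distance $\Delta$ is scale invariant and lower semicontinuous. Hence
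$$\liminf_n\mathbb P\big(p\Delta_n>\tfrac14\log p\big)\ge\mathbb P\big(p\Delta(\mu_{\rm GUE},\mu_{\rm sc})>\tfrac14\log p\big).$$
Claeys, Fahs, Lambert and Webb [18] proved that $p\Delta(\mu_{\rm GUE},\mu_{\rm sc})/\log p\to1/\pi$ in probability. The right side therefore tends to 1 as $p\to\infty$. Choose $n(p)$ large enough.

**Part 2.** We use the following consequence of [19, Theorem 5.39]. For $m\le N$, the singular values of an $m\times N$ matrix of independent random signs lie within $C\sqrt m$ of $\sqrt N$, with probability tending to 1 as $m\to\infty$.

Let $W_0,W_2,S$ be independent $n\times n$ matrices with independent entries. The entries of $W_0,W_2$ are random signs. Those of $S$ equal $\pm1$ with probability $n^{-r/2}/2$ each, and 0 otherwise. For a large constant $R$ and large $n$, put
$$W_1=(1-R^2n^{1-r/2})^{1/2}W_0+R\sqrt n\,S.$$
These entries have mean 0, variance 1 and bounded $r$-th moments. The statements below hold with probability tending to 1.

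The contribution of $W_0$ to $H^\pm$ has norm at most an absolute constant $C'$. The matrix $S$ has $(1+o(1))n^{2-r/2}=o(n)$ nonzero entries. All but a vanishing fraction of them are alone in their row and column. Let $I$ be the set of rows containing these isolated entries, and let $I'$ be the set of zero rows of $S$.

The $I\times I'$ block of $W_2S^*$ vanishes. Given $S$, the same block of $SW_2^*$ consists of independent signs, so its $|I|$ singular values are $(1+o(1))\sqrt n$. Hence $H^\pm$ has at least $|I|$ eigenvalues of modulus at least $R/2-C'$.

By [1, Theorem 5.2], $\mu_n$ is supported in $[-4,4]$ when $p=n$. Choosing $R$ with $R/2-C'>4$ gives $\Delta_n\ge|I|/(2n)>\frac13n^{1-r/2}$. ∎
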